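\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dlim}[1]{\varprojlim\nolimits^{#1}}

\begin{document}

\title{Extensions of infinitely generated analytic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masagutov showed that homomorphisms $\cO^E_0\to\cO^F_0$ between modules of Banach space valued holomorphic germs on $\CC^m$, $m>0$, are automatically continuous. We prove the derived form of this theorem. Under a partition principle, which we show to be consistent with ZFC, the algebraic groups $\Ext^q(\cO^E_0,\cO^F_0)$ with $E$ separable coincide with extension groups of quasi-Banach spaces for all $q<m$. The range is sharp. Under the same principle we classify all extensions of the sheaf $\cO^E$ by $\cO^F$ over pseudoconvex sets when $m\geq2$. Some hypothesis is necessary: whether every extension of $\cO^{\ell^2}$ by $\cO$ over $\CC^2$ splits is independent of ZFC.
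\end{abstract}

\maketitle

\section{Introduction}
Infinitely generated sheaves usually enter complex analysis with some extra structure, such as a topology on their sections or an analytic structure in the sense of Lempert and Patyi \cite{LP}. The basic examples are the plain sheaves $\cO^E$ of holomorphic germs with values in a Banach space $E$. Masagutov \cite{Mas} discovered that their homomorphisms respect the extra structure automatically. Over $\CC^m$, $0<m<\infty$, each $\cO$-linear map $\cO^E\to\cO^F$, of sheaves or of stalks, is \emph{plain}, that is, given by a holomorphic operator function. Sheaf theory, however, works with exact sequences. To know whether algebra alone captures the analysis, one has to understand the groups $\Ext^q$, and that is our subject.

Put $R=\cO_0=\CC\{z_1,\dots,z_m\}$, and write $E\{z\}$ for the $R$-module $\cO^E_0$. Since an extension of two Banach spaces need not be locally convex \cite{Kal,Rib}, we allow $E$ to be a quasi-Banach space. For $r>0$ let $F_r\subset F\{z\}$ be the space of series $\sum f_\alpha z^\alpha$ with finite norm $\sup_\alpha\|f_\alpha\|r^{|\alpha|}$, and set
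\[
\Ext^q_\an(E,F\{z\})=\varinjlim_{r\to0}\Ext^q_{\mathrm{QB}}(E,F_r).
\]
On the right we have Yoneda's groups of exact sequences $0\to F_r\to Z_q\to\dots\to Z_1\to E\to0$ of quasi-Banach spaces and continuous operators. Such a sequence gives an exact sequence of modules of germs, which we push out along the map $F_r\{z\}\to F\{z\}$, $\sum g_\beta z^\beta\mapsto\sum g_\beta(z)z^\beta$. This defines
\[
\gamma^q:\Ext^q_\an(E,F\{z\})\longrightarrow\Ext^q_R(E\{z\},F\{z\}).
\]
The target is computed in the category of all $R$-modules, with no topology. Masagutov's theorem says that $\gamma^0$ is bijective if $m>0$.

In higher degrees the answer depends on set theory. In Section 3 we formulate a partition principle (P) for the Cantor set, and prove that it holds after $\beth_\omega$ or more Cohen reals are added to any model of ZFC. Thus (P) is consistent if ZFC is.

\begin{theorem}\label{main}
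Assume \textup{(P)}. Let $0<m<\infty$, let $E$ be a separable quasi-Banach space and $F$ a Banach space. Then $\gamma^q$ is bijective for all $q<m$, and $\gamma^m$ is injective. If $\dim E=\infty$ and $F\neq0$ is separable, then $\gamma^m$ is not surjective.
\end{theorem}

So each variable of the base yields one more degree of automatic continuity. Discontinuous linear maps $E\to F$, which spoil Masagutov's theorem when $m=0$, reappear exactly in degree $m$. For extensions there is a global result as well.

\begin{theorem}\label{global}
Assume \textup{(P)}. Let $\Omega\subset\CC^m$ be open and pseudoconvex, $m\geq2$, and let $E,F$ be Banach spaces, $E$ separable. Fix an exact sequence $0\to K\to\ell^p\to E\to0$ with $p=1/(2m+2)$. Then every exact sequence of $\cO$-modules
\[
0\to\cO^F\to\cS\to\cO^E\to0
\]
over $\Omega$ is the pushout of $0\to\cO^K\to\cO^{\ell^p}\to\cO^E\to0$ along a holomorphic function $\Omega\to\Hom(K,F)$. Hence
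\[
\Ext^1_\cO(\cO^E,\cO^F)\approx\operatorname{coker}\bigl(\cO^{\Hom(\ell^p,F)}(\Omega)\to\cO^{\Hom(K,F)}(\Omega)\bigr).
\]
\end{theorem}

In other words, the abstract sheaf $\cS$ comes from a holomorphic family of twisted sums of $F$ and $E$. Neither (P) nor separability can simply be dropped:

\begin{theorem}\label{negative}
Let $m\geq1$. Suppose that $E=\ell^2$ and the continuum hypothesis holds, or that $E=\ell^2(\omega_1)$. Then over $\CC^m$ there is an exact sequence $0\to\cO\to\cS\to\cO^E\to0$ none of whose stalks splits.
\end{theorem}

Recall that $E$ is a K-space if $\Ext^1_{\mathrm{QB}}(E,\CC)=0$. Hilbert spaces and $c_0$ are K-spaces \cite{Kal,KR}, while $\ell^1$ is not \cite{Kal,Rib}.

\begin{corollary}\label{whitehead}
Let $m\geq2$. Under \textup{(P)}, a separable Banach space $E$ is a K-space if and only if $\Ext^1_\cO(\cO^E,\cO)=0$ over $\CC^m$, and also if and only if $\Ext^1_R(E\{z\},R)=0$. For $E=\ell^2$, the vanishing of either group is independent of ZFC.
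\end{corollary}

By \cite[Corollary 1.4]{Mas} the module $\ell^2\{z\}$ is not free. Thus the undecidability that Shelah \cite{She} found in Whitehead's problem occurs for a classical module of function theory. In Section 8 we also give a version of the factorization theorem \cite[Theorem 1.3]{Mas} for infinitely generated targets.

Several ideas come from earlier work. That homological invariants of familiar rings depend on the continuum goes back to Osofsky \cite{Oso}. Our Corollary \ref{hartogs} is an analytic, higher degree relative of theorems of Gruson and Thorup on polynomial rings, see \cite{Tho}. Bergfalk, Hru\v s\'ak and Lambie-Hanson \cite{BHL} proved that $\beth_\omega$ Cohen reals annihilate the higher limits of the inverse system of Marde\v si\'c and Prasolov \cite{MP}. From them we take the plan of trivializing a cocycle on a small set of Cohen reals and then propagating by induction. The principle (P) is akin to those of \cite{BBMT,LZ}, and the first example in Theorem \ref{negative} adapts a construction of \cite{MP}. The use of $\ell^p$, $p<1$, to remove nonconvex extensions goes back to Kalton \cite{Kal}, and is central to the liquid theory of Clausen and Scholze \cite{CS}. For related comparison theorems in condensed mathematics see \cite{BL}. In that setting the topology is part of the data, whereas here it has to be recovered from the action of $R$.

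The proof recovers it in stages. A cohomological form of Hartogs' theorem lets us adjoin new variables to any class of degree $q<m$. Symmetries of the new variables then force the class to commute with certain infinite sums. We enlarge the supply of these sums until the class vanishes on some $\ell^p$. We do not know whether Theorem \ref{global} has an analog in degrees $2\leq q<m$; in those degrees our results concern stalks only.

\section{Background}
For quasi-Banach spaces and their homological algebra see \cite{CC}. Each quasi-Banach space has an equivalent $p$-norm for all small $p>0$. Operators from $\ell^p$ lift through surjections of $p$-Banach spaces. If $E$ is separable and $p$-normed, then sending the unit vectors $\delta_y$, $y\in\NN=\{0,1,\dots\}$, to a dense sequence in the unit ball defines a surjection $\ell^{p'}\to E$ for every $p'\leq p$. For quasi-Banach spaces, $\Hom$ without subscript means continuous operators.

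A function with values in a quasi-Banach space $E$ is holomorphic if near each point $\zeta$ it is the sum of a series $\sum e_\alpha(z-\zeta)^\alpha$ with $\|e_\alpha\|\leq C^{1+|\alpha|}$. Geometric series are $p$-summable, so re-expansion, linear substitutions and the identity theorem work as usual. By the open mapping theorem $E\mapsto\cO^E$ is exact. Hence the maps $\gamma^q$ are compatible with long exact sequences in $E$. The letter $F$ always denotes a Banach space. We shall use that $H^1(\Omega,\cO^F)=0$ for pseudoconvex $\Omega$, see \cite{Bun,LP}.

We need Masagutov's theorem in slightly greater generality. The argument is a variant of the one in \cite{Mas}.

\begin{lemma}\label{plain}
Let $m\geq1$ and let $M\subset E\{z\}$ be a $\CC[z]$-submodule that contains all entire series and satisfies $M=E+\sum z_iM$. Then each $\CC[z]$-linear $\phi:M\to F\{z\}$ is multiplication by a unique element of $\Hom(E,F)\{z\}$.
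\end{lemma}
\begin{proof}
For $v\in E$ write $\phi(v)=\sum\phi_\alpha(v)z^\alpha$. Each element of $M$ is congruent to its Taylor polynomial modulo $(z)^nM$, for every $n$. So $\phi$ is formal multiplication by $\sum\phi_\alpha z^\alpha$. Suppose some $\phi_\alpha$ is discontinuous, and take $|\alpha|$ minimal. With $\epsilon=(1,0,\dots,0)$, successively choose $v_j\in E$ such that
\[
\|v_j\|\leq1/j!,\qquad\Bigl\|\sum_{i\leq j}\phi_{\alpha+(j-i)\epsilon}(v_i)\Bigr\|\geq j!.
\]
By minimality, the coefficient of $z^\alpha z_1^j$ in $\phi(\sum v_iz_1^i)$ differs from this sum by a bounded amount. This contradicts convergence. Therefore the sets $\{v:\|\phi_\alpha v\|\leq n^{1+|\alpha|}\text{ for all }\alpha\}$ are closed. They cover $E$, so one of them has an interior point, and $\|\phi_\alpha\|\leq C^{1+|\alpha|}$.
\end{proof}

It follows that the sheaf of $\cO$-homomorphisms $\cO^E\to\cO^F$ is $\cO^{\Hom(E,F)}$. Indeed, take the operator function that induces a given homomorphism on one stalk. By the identity theorem it does so on constant sections over a ball, and then by the lemma on all stalks over that ball.

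We shall also use derived limits over directed sets. If $M$ is the directed union of submodules $M_i$, there is a natural spectral sequence \cite[Th\'eor\`eme 4.2]{Jen}
\begin{equation}\label{ss}
E_2^{ab}=\dlim a\Ext^b_R(M_i,N)\Longrightarrow\Ext_R^{a+b}(M,N).
\end{equation}
The functors $\dlim a$ commute with products, vanish on constant systems for $a>0$, and take isomorphic values on pro-isomorphic systems \cite{Mar}. In particular they vanish on pro-zero systems, those in which every term receives a zero transition map.

\section{A Partition Lemma}
Let $X=\{0,1\}^\NN$ be the Cantor set.

\begin{definition}
The principle (P) asserts that there are infinite sets $A_1\subset A_2\subset\dots\subset X$ with the following property for each $n$. Let $D$ be a partially ordered set with $|D|\leq|A_n|$, in which each element has finitely many predecessors and each chain has at most $n$ elements. For $d\in D$ let $\chi_d$ be a function from the finite subsets of $A_{n+1}$ to $\NN$. Then there are numbers $M_d$ and nonempty open sets $U_d\subset X$ such that the following holds. Whenever finitely many nonempty open subsets of each $U_d$ are prescribed, there are finite sets $S_d\subset A_{n+1}$, with $S_d$ meeting each prescribed subset of $U_d$, such that
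\begin{equation}\label{P}
\chi_{d_1}(\{x_1,\dots,x_j\})\leq M_{d_1}\qquad\text{if }d_1<\dots<d_j\text{ and }x_i\in S_{d_i}.
\end{equation}
\end{definition}

The point is that $M_d$ does not depend on the prescribed subsets. The next proof is the only place where we use forcing, for which see \cite{Kun}.

\begin{lemma}\label{cohen}
If $\kappa\geq\beth_\omega$ Cohen reals are added to a model $V$ of ZFC, then \textup{(P)} holds in the extension $V[G]$.
\end{lemma}
\begin{proof}
Conditions are finite partial functions $\kappa\times\NN\to\{0,1\}$, and $x_\alpha\in X$ is the $\alpha$th column of $\bigcup G$. In $V$ put $\lambda_1=\aleph_0$. Given $\lambda_n$, put $\mu_0=\lambda_n$, $\mu_l=(2^{\mu_{l-1}})^+$, and $\lambda_{n+1}=\mu_n<\kappa$. Let $A_n=\{x_\alpha:\alpha<\lambda_n\}$.

Fix $n$, $D$ and the $\chi_d$. We may assume that $D\subset\lambda_n$ as a set. In $V$ choose names $\dot\chi_d(t)$ of natural numbers, for $d<\lambda_n$ and finite $t\subset\mu_n$, whose values for $d\in D$ are $\chi_d(\{x_\alpha:\alpha\in t\})$. By the countable chain condition we can arrange that each name involves only countably many columns.

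Working in $V$, we select $\beta_l\in[\mu_{l-1},\mu_l)$ for $l=n,n-1,\dots,1$. At stage $l$, for $\alpha\in[\mu_{l-1},\mu_l)$ consider the names
\begin{equation}\label{names}
\dot\chi_d(t\cup\{\alpha\}),\qquad d<\lambda_n,\quad t\subset\mu_{l-1}\cup\{\beta_{l+1},\dots,\beta_n\}\text{ finite}.
\end{equation}
Choose $W_\alpha\subset\kappa$ of size $\mu_{l-1}$ containing $\alpha,\beta_{l+1},\dots,\beta_n$ and the columns these names involve. By the $\Delta$-system lemma, $\mu_l$ of the $W_\alpha$ form a $\Delta$-system with a root $W$. We may assume $\alpha\notin W$ for all of them. The set $W_\alpha$, with its marked point $\alpha$ and its indexed family \eqref{names}, has one of at most $2^{\mu_{l-1}}$ isomorphism types over $W$. So we can choose $\beta_l$ and an infinite set $H_l$ of other indices, all of the same type. For $\alpha\in H_l$ let $\pi_\alpha$ be the involution of $\kappa$ that exchanges $W_{\beta_l}\setminus W$ and $W_\alpha\setminus W$ by such an isomorphism and fixes everything else. It acts on conditions and names. It fixes $\beta_{l+1},\dots,\beta_n$, maps $\beta_l$ to $\alpha$, and maps $\dot\chi_d(t\cup\{\beta_l\})$ to $\dot\chi_d(t\cup\{\alpha\})$ for $d,t$ as in \eqref{names}. Consequently, if $l_1<\dots<l_j$ and $\alpha_i\in H_{l_i}$, then
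\begin{equation}\label{move}
\pi_{\alpha_j}\cdots\pi_{\alpha_1}\dot\chi_d(\{\beta_{l_1},\dots,\beta_{l_j}\})=\dot\chi_d(\{\alpha_1,\dots,\alpha_j\}).
\end{equation}

Genericity gives the following.

$(*)$ \emph{If $r\in G$ and a finite partial function $v$ extends the $\beta_l$th column of $r$, then $\pi_\alpha r\in G$ and $v\subset x_\alpha$ for some $\alpha\in H_l$.}

Indeed, let $\tilde r$ be $r$ with that column enlarged to $v$. Any extension of $r$ is compatible with $\pi_\alpha\tilde r$ as soon as its columns avoid $W_\alpha\setminus W$, and this happens for all but finitely many $\alpha\in H_l$. So the conditions containing some $\pi_\alpha\tilde r$ are dense below $r$.

Now work in $V[G]$. Choose $r_d\in G$ deciding $\dot\chi_d(t)$ for all $t\subset\{\beta_1,\dots,\beta_n\}$, and let $M_d$ be the largest of these values. By taking finite unions we arrange that $r_{d'}\subset r_d$ for $d'<d$. Let $l(d)\leq n$ be the largest size of a chain ending at $d$. Let $U_d$ consist of the $x\in X$ that extend the $\beta_{l(d)}$th column of $r_d$.

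Suppose open subsets of the $U_d$ are prescribed. By recursion on $l(d)$ we choose finite sets $T_d\subset H_{l(d)}$ so that $S_d=\{x_\alpha:\alpha\in T_d\}$ meets those of $U_d$, and
\begin{equation}\label{inG}
\pi_{\alpha_j}\cdots\pi_{\alpha_1}r_{d_1}\in G\qquad\text{if }d_1<\dots<d_j\text{ and }\alpha_i\in T_{d_i}.
\end{equation}
To choose $T_d$, let $r\in G$ be the union of $r_d$ and the finitely many conditions \eqref{inG} with $d_j<d$. The permutations involved fix $\beta_{l(d)}$, so $r$ and $r_d$ have the same $\beta_{l(d)}$th column. Now apply $(*)$ to $r$, once for each prescribed subset. Finally, by \eqref{move} the condition in \eqref{inG} forces $\dot\chi_{d_1}(\{\alpha_1,\dots,\alpha_j\})\leq M_{d_1}$. This proves \eqref{P}.
\end{proof}

From here through Section 7 we assume (P).

\section{Interpolation Lemmas}
Fix $k\geq0$. A \emph{cell} is a partial function $\sigma$ from $\{1,\dots,k\}$ to $X$, and $|\sigma|$ is the size of its domain. Suppose we are given a vector space $G$ and finite dimensional spaces $\cL_y$ of functions $X\to\CC$, $y\in\NN$. Let $V_\sigma$ consist of all sequences $(f_y)$, where $f_y$ is a $G$-valued function of the variables $x_i\in X$, $i\notin\operatorname{dom}\sigma$, belonging to $\cL_y^{\otimes(k-|\sigma|)}\otimes G$. We consider two cases, and in each we single out a subspace $B_\sigma\subset V_\sigma$ of \emph{tame} sequences.

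\emph{Case I.} Let $a:X\to[0,1]$ be given by binary expansion. Here $\cL_y$ consists of the polynomials in $a(x)$ of degree $\leq y$, and $G=F$. Tame means that $\sup\|f_y\|\leq C^{1+y}$ for some $C$ and all $y$.

\emph{Case II.} Here $\cL_y$ consists of the constants and $G=F\{z\}$. A \emph{weight} is a function $w:\NN\to(0,1]$. Let $B(w)$ be the space of sequences of series $f_y=\sum f_{y\alpha}z^\alpha$ such that
\[
w(y)\|f_{y\alpha}\|\leq C^{1+|\alpha|}\qquad\text{for some $C$ and all }y,\alpha.
\]
For $x\in X$ let $y_0,y_1,\dots$ be the finite or infinite list of the lengths of its successive blocks of zeros, each block possibly empty and terminated by a $1$. Put
\[
\nu_x(y)=\min(\{y\}\cup\{i:y_i=y\}),\qquad w_x(y)=2^{-\nu_x(y)^2}.
\]
At most $2(i+1)$ values of $y$ have $\nu_x(y)\leq i$. Also, for each nonempty open $U\subset X$ there is a $c_U>0$ such that, for every $y$,
\begin{equation}\label{good}
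w_x(y)\geq c_U\quad\text{for all $x$ in some nonempty open subset of $U$}.
\end{equation}
To see this, take a string whose extensions lie in $U$, and append a $1$, then $y$ zeros, then a $1$. Now fix a weight $w$. Let $w_\sigma$ be the minimum of $w$ and the weights $w_{\sigma(i)}$, and put $B_\sigma=B(w_\sigma)$.

In both cases, substituting a point for a variable preserves tameness. Given subsets $X_1,\dots,X_k\subset X$, form the complex $K(X_1,\dots,X_k)$ with terms
\[
K^j=\prod_{|\sigma|=j,\ \sigma(i)\in X_i}V_\sigma/B_\sigma,\qquad0\leq j\leq k.
\]
Its differential $\delta$ is the alternating sum of the substitutions.

\begin{lemma}\label{exact}
In both cases $K(X,\dots,X)$ has no cohomology in degrees $j<k$.
\end{lemma}
\begin{proof}
We show by induction on $k$ that there is an $n$, depending only on $k$, such that the assertion holds for $K=K(X_1,\dots,X_k)$ whenever all $X_i\supset A_n$. For $k=0$ there is nothing to prove. Let $n\geq k^2$ work for $k-1$. Suppose all $X_i\supset A_{n+1}$, and put $K'=K(A_n,\dots,A_n)$.

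The restriction $K\to K'$ is a composition of $k$ surjections, each of which shrinks one $X_i$ to $A_n$. The kernel of such a surjection is a product, over $x\in X_i\setminus A_n$, of complexes of the same kind in $k-1$ variables, with degrees raised by one. (In Case II the weight becomes $\min(w,w_x)$.) By induction these kernels have no cohomology below degree $k$. So $H^j(K)\to H^j(K')$ is injective for $j<k$, and it remains to show that it is zero.

Represent a cocycle of degree $j<k$ by a family $f=(f_\sigma)$, $f_\sigma\in V_\sigma$. Then all components $c_\tau$ of $c=\delta f$ are tame, say with positive integer constants $C(\tau)$. Let $D$ consist of the pairs $(\sigma,i)$, where $\sigma$ is an $A_n$-valued cell, $|\sigma|<k$, and $1\leq i\leq k$. Declare $(\sigma,i)<(\sigma',i')$ if $\sigma\subsetneq\sigma'$, or if $\sigma=\sigma'$ and $i<i'$. Let $\chi_{(\sigma,i)}(T)$ be the largest $C(\tau)$ among the $\tau$ whose values lie in $T\cup\operatorname{range}\sigma$, or $0$ if there are none. The principle (P) provides $M_d$ and $U_d$.

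Fix $y$. Let $Z^i$ be the chain complex $\CC[X_i]\to\cL_y^*$, in degrees $1$ and $0$, where $\CC[X_i]$ has basis $X_i$ and $\partial x$ is evaluation at $x$. Let $Z=Z^1\otimes\dots\otimes Z^k$. It is a direct sum of spaces $Z_\sigma\approx(\cL_y^*)^{\otimes(k-|\sigma|)}$ of degree $|\sigma|$. The $y$th components of $f$ and $c$ are $G$-valued cochains on $Z$, and $\delta$ is the transpose of $\partial$.

We next prescribe subsets of $U_d$. In Case I, $a(U_d)$ contains an interval, of length $b_d>0$ say. Divide it into $2y+1$ equal parts, and prescribe the preimages in $U_d$ of the interiors of the $y+1$ alternate parts. In Case II prescribe the set in \eqref{good}. We obtain sets $S_d$, depending on $y$, and keep in $S_d$ just one point from each prescribed set. For $d=(\sigma,i)$, interpolation at these points gives a right inverse $s_d:\cL_y^*\to\CC[S_d]\subset\CC[X_i]$ of $\partial$. Extend $s_d$ by zero in degree $1$. Then $\pi_d=1-\partial s_d-s_d\partial$ is a chain map on $Z^i$ that vanishes in degree $0$. With the usual signs,
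\[
s_\sigma=\sum_i\pi_{(\sigma,1)}\otimes\dots\otimes\pi_{(\sigma,i-1)}\otimes s_{(\sigma,i)}\otimes1\otimes\dots\otimes1
\]
satisfies $\partial s_\sigma+s_\sigma\partial=1-\bigotimes_i\pi_{(\sigma,i)}$, which is the identity in degrees $<k$.

For $A_n$-valued cells with $|\sigma|<k$ define $h$ on $Z_\sigma$, by induction on $|\sigma|$, as
\[
h=s_\sigma(1-h\partial).
\]
Inductively $1-h\partial$ takes values in cycles, whence $\partial h+h\partial=1$. Doing this for every $y$, we get $f=c\circ h+\delta(f\circ h)$ on $A_n$-valued cells. So it suffices to prove that each component $(c\circ h)_\sigma$, $|\sigma|=j$, is tame.

By induction, $h(Z_\sigma)$ lies in a sum of spaces $Z_\tau$ for which there is a chain $\sigma_1\subsetneq\dots\subsetneq\sigma_l=\sigma$ with this property: each value $\tau(i)$ either equals $\sigma_1(i)$ or belongs to some $S_{(\sigma_\nu,i)}$. Values of the second kind occur, since $|\tau|>|\sigma_1|$. Choosing one pair $(\sigma_\nu,i)$ for each of them, we get a chain in $D$. Hence \eqref{P} gives
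\begin{equation}\label{uniform}
C(\tau)\leq\max\{M_d:d\leq(\sigma,k)\},
\end{equation}
a bound independent of $y$.

In Case I, give $\cL_y$ the sup norm, $\CC[X_i]$ the $\ell^1$ norm, and $Z$ the projective tensor norm. The norm of a cochain on $Z_\tau$ is then the sup norm of the corresponding function. With $\eta=b_d/(2y+1)$, the $i$th and $i'$th interpolation nodes in $[0,1]$ are at least $\eta|i-i'|$ apart. Lagrange's formula yields
\[
\|s_d\|\leq(y+1)(2/\eta)^y/y!\leq C_d^{1+y},
\]
with $C_d$ independent of $y$. Thus $\|h|_{Z_\sigma}\|\leq C_\sigma^{1+y}$, and tameness follows from \eqref{uniform}.

In Case II, $h(\sigma)$ is a sum of boundedly many terms $\pm\tau$. By \eqref{good} they satisfy $w_\tau(y)\geq\epsilon_\sigma w_\sigma(y)$, with $\epsilon_\sigma>0$ independent of $y$. Again \eqref{uniform} gives tameness.
\end{proof}

Case I yields a cohomological version of Hartogs' theorem, and Case II one of the principle of uniform boundedness.

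\begin{corollary}\label{hartogs}
Let $R'=\CC\{z_1,\dots,z_m,t\}$, $m\geq1$, and let $Q$ be a complex of $R'$-modules in degrees $\leq0$. Suppose $t-\lambda(z)$ acts bijectively on the cohomology of $Q$ for every linear form $\lambda$. Then $\Ext^j_{R'}(Q,F\{z,t\})=0$ for $j\leq m$.
\end{corollary}
\begin{proof}
Use Case I with $k=m$. Let $e_0=1,e_1,\dots,e_m$ be the elementary symmetric functions of $a(x_1),\dots,a(x_m)$. Write the elements of $V_\sigma$ as formal series $\sum f_yu^y$ in an indeterminate $u$. Let $R'$ act through the substitution $z_i=e_{i-1}u$, $t=e_mu$. Then $K=K(X,\dots,X)$ is a complex of $R'$-modules.

The substitution identifies homogeneous polynomials of degree $y$ in $(z,t)$ with symmetric polynomials of degree $\leq y$ in each $a(x_i)$. The range of $(e_1,\dots,e_m)$ contains a real cube, so the natural norms on these two spaces agree up to factors $C^{1+y}$. Hence $F\{z,t\}$ is the symmetric part of $B_\emptyset$. By averaging, it is a direct summand.

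We have $\RHom(Q,M)=0$ if $M$ is killed by a power of some $t-\lambda(z)$, and hence if $M$ is a product of such modules. This applies to $K^j$ for $j>0$, since for any value $x$ of $\sigma$ the module $V_\sigma$ is killed by $u\prod_i(a(x_i)-a(x))$, which has the form $t-\lambda(z)$. It also gives $\RHom(Q,V_\emptyset)=0$, because $V_\emptyset$ is the limit of the surjective tower $V_\emptyset/u^nV_\emptyset$. Therefore
\[
\Ext^j(Q,B_\emptyset)\approx\Ext^{j-1}(Q,K^0)\approx\Ext^{j-1}(Q,K).
\]
By Lemma \ref{exact} the last group vanishes if $j-1<m$.
\end{proof}

\begin{corollary}\label{bounded}
Let $\cW$ be an upward directed family of weights containing every $w_x$. Then $\varprojlim_{w\in\cW}B(w)=B(1)$, and $\dlim aB(w)=0$ for $a>0$.
\end{corollary}
\begin{proof}
Let $K_w$ be the complex $K(X,\dots,X)$ of Case II, and $Y_w$ the kernel of the surjection $K_1\to K_w$. By Lemma \ref{exact}, $Y_w$ has no cohomology below degree $k$. Hence neither has $R\varprojlim Y_w$. For $\sigma\neq\emptyset$, the factor of $Y_w$ indexed by $\sigma$ is zero as soon as $w$ dominates one $w_{\sigma(i)}$. So $R\varprojlim Y^j_w=0$ for $j>0$, and $R\varprojlim Y_w=R\varprojlim(B(w)/B(1))$. As $k$ is arbitrary, the latter vanishes.
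\end{proof}

\section{Negligible Homomorphisms}
In this section $m\geq2$. Fix $F$ and write $T^q(M)=\Ext^q_R(M,F\{z\})$. Call an $R$-homomorphism \emph{negligible} if it induces zero on $T^q$ for $0<q<m$. Sums of negligible maps are negligible. So are maps that factor through a negligible map or through a free module. We regard classes in $\Ext^q$ as morphisms of degree $q$ in the derived category $\mathbf D(R)$.

For a Banach space $E$ put $\Lambda^E=\ell^\infty(E)\{z\}$. Its elements are the sequences of $E$-valued germs that are holomorphic and uniformly bounded on a common neighborhood of $0$. It is a module over the ring $\Lambda=\Lambda^\CC$, and $\Lambda^F=B(1)$.

\begin{lemma}\label{first}
If $(e_y)\in\Lambda^E$ and $1\leq i\leq m$, then the map $\Lambda\to E\{z\}$, $f\mapsto\sum_yz_i^{2y}f_ye_y$, is negligible.
\end{lemma}
\begin{proof}
Let $\xi\in T^q(E\{z\})$, $0<q<m$, and $R'=\CC\{z,t\}$. On both sides of the natural map $R'\otimes_RE\{z\}\to E\{z,t\}$, each $t-\lambda(z)$ is injective with cokernel $E\{z\}$, and the map induces the identity on the cokernels. So Corollary \ref{hartogs} applies to its cone. As $R'$ is flat over $R$, restriction gives an isomorphism
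\[
\Ext^q_{R'}(E\{z,t\},F\{z,t\})\approx\Ext^q_R(E\{z\},F\{z,t\}).
\]
Write $\iota$ for all the inclusions obtained by adjoining variables. Then there is a unique class $\xi'$ over $R'$ with $\xi'\iota=\iota\xi$ in $\mathbf D(R)$. In the same way there is a unique class $\xi''$ over $R''=\CC\{z,t,s\}$ with $\xi''\iota=\iota\xi'$ in $\mathbf D(R')$.

Let $g$ be the substitution $(t,s)\mapsto(2t,s/2)$. By uniqueness, transport by $g$ fixes first $\xi'$ and then $\xi''$. So $g\xi''=\xi''g$ in $\mathbf D(R)$. On $E\{z,t,s\}$ and $F\{z,t,s\}$ let $\rho$ be the $R$-linear projection that retains the terms in $t^as^b$ with $a=b$. The operator $g-1$ vanishes on the image of $\rho$. It is invertible on the kernel of $\rho$, since $|2^{a-b}-1|\geq1/2$ for $a\neq b$. Hence the off-diagonal blocks of $\xi''$ vanish, that is, $\rho\xi''=\xi''\rho$ in $\mathbf D(R)$.

Let $\pi$ be the substitution $t=s=z_i$. The sequence $t-z_i,s-z_i$ is regular on both modules. So $\eta=\xi''\otimes^L_{R''}R$ belongs to $T^q(E\{z\})$ and satisfies $\pi\xi''=\eta\pi$. Composing with $\iota$ shows that $\eta=\xi$.

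Finally, let $\mu:R''\to E\{z,t,s\}$ be multiplication by $\sum e_yt^y$. Since $\mu$ is $R''$-linear with free source, $\xi''\mu=0$. Therefore $\xi\pi\rho\mu=\pi\rho\xi''\mu=0$. The map in the lemma is $f\mapsto\pi\rho\mu(\sum f_ys^y)$.
\end{proof}

Let $\cD$ be the set of sequences $d:\NN\to\NN$ for which $\#\{y:d_y\leq n\}$ is finite and $o(n)$. It is closed under minima. For $d\in\cD$ and nonempty $I\subset\{1,\dots,m\}$ put $z_I=\prod_{i\in I}z_i$ and
\[
J_{d,I}=\{f\in\Lambda:z_I^{d_y}\text{ divides }f_y\text{ for all }y\},\qquad J_d=\sum_iJ_{d,\{i\}},\qquad J=\bigcup_{d\in\cD}J_d.
\]
These are ideals of $\Lambda$, which grow as $d$ decreases. If $f\in J_d$, then $|f_y|\leq C(Cr)^{d_y}$ on polydiscs of small radius $r$. Since $\sum2^{-d_y}<\infty$, the sum $\sum f_ye_y$ defines a pairing $J\times\Lambda^E\to E\{z\}$.

\begin{lemma}\label{ideal}
The pairing identifies $\Lambda^F$ with $T^0(J)$, and $T^q(J)=0$ for $0<q<m$.
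\end{lemma}
\begin{proof}
Write $z_I^d$ for the sequence $(z_I^{d_y})\in\Lambda$. If $d$ is rearranged increasingly, then $d_y\geq2y$ for all but finitely many $y$. So Lemma \ref{first}, with $E=\ell^\infty$, shows that multiplication by $z_I^d$ is negligible on $\Lambda$; the finitely many exceptional terms factor through a free module. The bounds on coefficients give
\[
J_{4d,I}\subset z_I^{2d}\Lambda\subset z_I^d\Lambda\subset J_{d,I}.
\]
Thus the inverse systems $T^b(J_{d,I})$, $0<b<m$, are pro-zero.

The modules $\bigoplus_{|I|=j+1}J_{d,I}$, with alternating sums of inclusions, form a resolution of $J_d$. Indeed, on the coefficient of $z^\alpha$ in $f_y$ this is the chain complex of the simplex with vertices $\{i:\alpha_i\geq d_y\}$. Only finitely many simplices occur, so their contractions preserve our bounds. By the spectral sequence of this resolution, for $q<m$ the system $T^q(J_d)$ is pro-isomorphic to the $q$th cohomology of the complex with terms $\bigoplus_{|I|=j+1}T^0(J_{d,I})$.

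For any $I$, possibly empty, let $H_{d,I}$ consist of the sequences of $F$-valued Laurent series $\phi_y=\sum\phi_{y\alpha}z^\alpha$ such that $z_I^{d_y}\phi_y$ is a power series and
\[
\|\phi_{y\alpha}\|\leq C^{1+d_y+\sum|\alpha_i|}\qquad\text{for some $C$ and all }y,\alpha.
\]
For $I\neq\emptyset$ there are maps, compatible with changes of $I$ and $d$,
\[
T^0(J_{d,I})\longrightarrow H_{d,I}\longrightarrow T^0(J_{2d,I}).
\]
The first sends $\phi$ to $\phi_y=z_I^{-d_y}\phi(z_I^{d_y}\delta_y)$. The required bound holds because $\phi\circ z_I^d$ is plain, by Lemma \ref{plain}. The second sends $(\phi_y)$ to the map $f\mapsto\sum(z_I^{-d_y}f_y)(z_I^{d_y}\phi_y)$. On a polydisc of small radius $r$ the two factors are bounded by $C(Cr)^{d_y}$ and $C^{1+d_y}$, so the series converges near $0$. Both compositions are transition maps. This is clear for $H_{d,I}\to H_{2d,I}$. For the other, note that the part of $f\in J_{2d,I}$ where $d_y\geq n$ lies in $z_I^nJ_{d,I}$, whence $\phi(f)\equiv\sum f_y\phi_y$ modulo $z_I^n$ for all $n$.

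We may therefore replace $T^0(J_{d,I})$ by $H_{d,I}$. The resulting complex can again be examined one monomial at a time. A monomial with all $\alpha_i\geq-d_y$ occurs for exactly those $I$ that contain $\{i:\alpha_i<0\}$. So the cohomology is $H_{d,\emptyset}$ in degree $0$, and it vanishes in degrees $0<q<m-1$. In degree $m-1$ it consists of the sequences involving only monomials with $-d_y\leq\alpha_i<0$ for all $i$. In this last system the transition maps are inclusions, and the limit is $0$, since any given $d_y$ can be made $0$.

Finally, $B(2^{-d})\subset H_{d,\emptyset}$. Each $d\in\cD$ admits a $d'\in\cD$ with $d'\leq d$ and $d'=o(d)$, and then $H_{d',\emptyset}\subset B(2^{-d})$. So the systems $H_{d,\emptyset}$ and $B(2^{-d})$ are pro-isomorphic. Since $\nu_x^2\in\cD$, Corollary \ref{bounded} shows that their limit is $\Lambda^F$ and their higher limits vanish. Now \eqref{ss} gives $T^q(J)=0$ for $0<q<m$. It also shows that $\phi\mapsto(\phi(\delta_y))$ is an isomorphism $T^0(J)\to\Lambda^F$, and the pairing is its inverse.
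\end{proof}

This lemma makes extension classes act on bounded sequences. We use it to replace the powers of $z_i$ in Lemma \ref{first} by constants.

\begin{lemma}\label{second}
If $w\in\ell^{1/2}$ is a weight, then multiplication by $w$ is negligible on $\Lambda$.
\end{lemma}
\begin{proof}
Let $E$ be a Banach space and $\xi\in T^q(E\{z\})$, $0<q<m$. The pairing gives morphisms $P_E:\Lambda^E\to\RHom_R(J,E\{z\})$ and, likewise, $P_F$ in $\mathbf D(\Lambda)$. By Lemma \ref{ideal} the cone of $P_F$ has no cohomology below degree $m$. Hence there is a class $\hat\xi\in\Ext^q_\Lambda(\Lambda^E,\Lambda^F)$ with
\[
P_F\,\hat\xi=\RHom_R(J,\xi)\,P_E,
\]
and composition with $P_F$ is injective on $\Ext^q_R(\Lambda^E,\Lambda^F)$. Restricting along $R\to J$, $1\mapsto\delta_0$, we get $\epsilon\hat\xi=\xi\epsilon$, where $\epsilon$ picks the $0$th term of a sequence.

On $\Lambda^E$ and $\Lambda^F$ define $(Se)_y=(e_{2y+1}+e_{2y+2})/4$. Under the pairing $S$ is the transpose of an $R$-linear endomorphism of $J$, which repeats each term twice and divides by $4$. The map induced by this endomorphism commutes with $\RHom_R(J,\xi)$. By the injectivity just noted, $S\hat\xi=\hat\xi S$ in $\mathbf D(R)$. As $\|S\|\leq1/2$ on bounded sequences, $1-S$ is invertible. The map
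\[
\Sigma=\epsilon(1-S)^{-1}:\quad e\longmapsto\sum_y4^{-\lfloor\log_2(y+1)\rfloor}e_y
\]
therefore satisfies $\xi\Sigma=\Sigma\hat\xi$.

For $e\in\Lambda^E$ the map $\mu:\Lambda\to\Lambda^E$, $f\mapsto fe$, is $\Lambda$-linear with free source. So $\hat\xi\mu=0$, and $\xi\Sigma\mu=0$. After a permutation we may assume that $w$ decreases, so that $w(y)\leq C(y+1)^{-2}$. With $E=\ell^\infty$ and the bounded sequence $e_y=4^{\lfloor\log_2(y+1)\rfloor}w(y)\delta_y$, the map $\Sigma\mu$ is multiplication by $w$.
\end{proof}

\begin{proposition}\label{efface}
For each integer $n\geq1$ the inclusion $\ell^{1/(2n+2m)}\{z\}\to\ell^{1/(2n)}\{z\}$ is negligible.
\end{proposition}
\begin{proof}
Let $\cW$ consist of the weights in $\ell^{1/2}$. Then $\ell^{1/(2n)}\{z\}$ is the directed union of the modules $w^n\Lambda$, $w\in\cW$. Indeed, if $\|v_\alpha\|\leq C^{1+|\alpha|}$, the sequence $\sup_\alpha(2C)^{-|\alpha|}|v_\alpha|$ lies in $\ell^{1/(2n)}$, so it is dominated by a multiple of some $w^n$.

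The inclusions $w^{n+1}\Lambda\subset w^n\Lambda$ induce a map of spectral sequences \eqref{ss}. By Lemma \ref{second} it is zero on $E_2^{ab}$ for $0<b<m$. For $b=0$ the restriction factors, naturally in $w$, as
\[
T^0(w^n\Lambda)\longrightarrow B(w^n)\longrightarrow T^0(w^{n+1}\Lambda).
\]
Here the first map is $\phi\mapsto(\phi(\delta_y))$, and the second sends $(\phi_y)$ to $f\mapsto\sum f_y\phi_y$. This is justified because $\phi\circ w^n$ is plain and $\sum w(y)<\infty$. The family $\{w^n:w\in\cW\}$ contains every $w_x$. So by Corollary \ref{bounded} our map is also zero on $E_2^{a0}$ for $a>0$.

Thus for $0<q<m$ the restriction $T^q(\ell^{1/(2n)}\{z\})\to T^q(\ell^{1/(2n+2)}\{z\})$ vanishes on the graded pieces of filtrations with $q+1\leq m$ steps. A composition of $m$ such restrictions is zero.
\end{proof}

\section{The Proof of Theorem \ref{main}}
Abbreviate the source and the target of $\gamma^q$ by $A^q(E)$ and $T^q(E)$. Fix a dense sequence in the unit ball of $E$. For small $p$ it gives exact sequences $0\to K_p\to\ell^p\to E\to0$, with $K_p$ separable.

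Each class in $A^q(E)$, $q>0$, vanishes in $A^q(\ell^p)$ for all small $p$. Indeed, $\ell^p\to E$ lifts to the term $Z_1$ of a representing sequence once $Z_1$ is $p$-normable. If $0<q<m$, the map $T^q(E)\to T^q(\ell^p)$ is also zero for small $p$. This follows from Proposition \ref{efface}, on choosing $n$ so that $E$ is $1/(2n)$-normable and then taking $p\leq1/(2n+2m)$.

By Lemma \ref{plain}, $\gamma^0$ is bijective. Let $1\leq q\leq m$, and suppose $\gamma^{q-1}$ is bijective for all separable spaces. Compare the exact sequences
\[
\begin{array}{ccccccc}
A^{q-1}(\ell^p)&\to&A^{q-1}(K_p)&\to&A^q(E)&\to&A^q(\ell^p)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
T^{q-1}(\ell^p)&\to&T^{q-1}(K_p)&\to&T^q(E)&\to&T^q(\ell^p).
\end{array}
\]
The first two vertical maps are bijective, so $\gamma^q$ identifies the kernels of the last two horizontal maps. As $p\to0$ these kernels exhaust $A^q(E)$, and if $q<m$ they exhaust $T^q(E)$. Hence $\gamma^q$ is injective, and it is bijective if $q<m$.

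Now let $F\neq0$ be separable and $\dim E=\infty$. Write $\mathfrak c=2^{\aleph_0}$. The group $A^0$ of a separable space has at most $\mathfrak c$ elements, and $A^q(E)$ is a countable union of quotients of groups $A^{q-1}(K_p)$. So $|A^q(E)|\leq\mathfrak c$ for all $q$. If $\gamma^m$ were surjective, all $T^q(E)$ would have at most $\mathfrak c$ elements, since $R$ has global dimension $m$. But $z_1,\dots,z_m$ is a regular sequence on $E\{z\}$ and on $F\{z\}$. Tensoring with the Koszul complex we find
\[
\RHom_R(E\{z\},F\{z\})\otimes^L_R\CC\approx\RHom_R(E\{z\},F)\approx\Hom_\CC(E,F),
\]
the space of all linear maps. This space would then have a finite filtration by subquotients of finite sums of the $T^q(E)$. That is impossible, as it has $2^{\mathfrak c}$ elements. \qed

\section{A Global Theorem}
To pass from stalks to sheaves we must control radii of convergence. The following lemma does this, and does not use (P).

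\begin{lemma}\label{spread}
Let $L$ be a quasi-Banach space and $0\to\cO^F\to\cS\to\cO^L\to0$ an exact sequence over an open $\Omega\subset\CC^m$, $m\geq2$. If all its stalks split, then it splits locally.
\end{lemma}
\begin{proof}
Let $\sigma$ split the stalk at some point, which we take to be $0$. Let $\Delta_r\subset\Omega$ be a polydisc of radius $r$ about $0$, and define $L_r\subset L\{z\}$ as in the Introduction. Each $e\in L_r$ lifts to some $s\in\cS(\Delta_r)$, since $H^1(\Delta_r,\cO^F)=0$. The germ $\phi(e)=\sigma(e)-s_0\in F\{z\}$ is well defined modulo $\cO^F(\Delta_r)$, and as such it is $\CC[z]$-linear in $e$.

We claim that all $\phi(e)$ extend to a single polydisc $\Delta_\epsilon$, $\epsilon\leq r$. We use two facts about a germ $g\in F\{z\}$ that does not extend to a given polydisc about $0$. First, $\lambda g$ does not extend either, if $\lambda\neq0$ is a linear form. Second, the restriction of $g$ to some line through $0$ does not extend to the corresponding disc. The latter is Hartogs' lemma, applied to the plurisubharmonic functions $\nu^{-1}\log\|g_\nu\|$, where $g_\nu$ are the homogeneous terms of $g$.

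Suppose the claim is false. We choose $e_n\in L_r$ with $\|e_n\|\leq2^{-n}$, and linear forms $\lambda_n\neq0$ of norm $\leq1$ as multipliers of $L_r$, as follows. Write $e^{(n)}=\sum_{j\leq n}\lambda_1\cdots\lambda_{j-1}e_j$. By the first fact we can choose $e_n$, possibly zero, so that $\phi(e^{(n)})$ does not extend to $\Delta_{r/n}$. Take a line that witnesses this, and let $\lambda_n$ vanish on it; here we use $m\geq2$. The limit $e$ of the $e^{(n)}$ satisfies $e-e^{(n)}\in\lambda_nL_r$. So on the $n$th line $\phi(e)$ and $\phi(e^{(n)})$ agree modulo $\cO^F(\Delta_r)$. Then $\phi(e)$ extends to no $\Delta_{r/n}$, which is absurd. This proves the claim.

Thus for $e\in L_r$ the germ $\sigma(e)$ extends to a section $\tilde\sigma(e)\in\cS(\Delta_\epsilon)$ lifting $e$. By the identity theorem this section is unique, and so $\tilde\sigma$ is $\CC[z]$-linear.

Let $\zeta\in\Delta_\epsilon$, and let $\tau$ split the stalk at $\zeta$. Since $|\zeta_i|<r$, division of power series gives $L_r=L+\sum(z_i-\zeta_i)L_r$. By Lemma \ref{plain}, the map $L_r\to\cO^F_\zeta$, $e\mapsto\tilde\sigma(e)_\zeta-\tau(e_\zeta)$, is plain. Adding this plain map to $\tau$, we get a splitting $\sigma_\zeta$ of the stalk such that
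\[
\sigma_\zeta(e_\zeta)=\tilde\sigma(e)_\zeta\qquad\text{for all }e\in L_r.
\]

It remains to see that the $\sigma_\zeta$ form a sheaf homomorphism. Let $e$ be any germ of $\cO^L$ at a point $\zeta\in\Delta_\epsilon$. Repeat the construction, starting from $\sigma_\zeta$ and a radius so small that $e$ belongs to the corresponding space of series. We get splittings $\sigma'_\eta$, for $\eta$ in a small polydisc about $\zeta$, such that $\eta\mapsto\sigma'_\eta(e_\eta)$ is a section of $\cS$. For constant $v\in L$, the sections $\eta\mapsto\sigma'_\eta(v)$ and $\tilde\sigma(v)$ lift $v$ and agree at $\zeta$, so they agree on this polydisc. By Lemma \ref{plain} a splitting is determined by its values on constants. Hence $\sigma'_\eta=\sigma_\eta$, and $\eta\mapsto\sigma_\eta(e_\eta)$ is a section, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
As $E$ is a Banach space, $\ell^p\to E$ factors through $\ell^{1/2}$. By Proposition \ref{efface} with $n=1$, the pullback of the given extension to $\cO^{\ell^p}$ splits on every stalk. By Lemma \ref{spread} it splits locally. The differences of local splittings form a $1$-cocycle with values in $\cO^{\Hom(\ell^p,F)}$. Since $\Hom(\ell^p,F)$ is a Banach space, this cocycle is a coboundary. So $\cO^{\ell^p}\to\cO^E$ lifts to a homomorphism $\cO^{\ell^p}\to\cS$ over all of $\Omega$. Its restriction $\cO^K\to\cO^F$ is plain, and $\cS$ is the pushout along this restriction. The formula for $\Ext^1$ now follows from the long exact sequence.
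\end{proof}

\section{Counterexamples and Applications}
\begin{proof}[Proof of Theorem \ref{negative}]
Write $E=\ell^2(\Gamma)$, where $\Gamma$ is $\NN$ or $\omega_1$. We shall find an increasing family of weighted $\ell^2$ spaces $E_\alpha\subset E$, $\alpha<\omega_1$, on increasing index sets $\Gamma_\alpha$ with union $\Gamma$, and functions $c_\alpha:\Gamma_\alpha\to\CC$, such that
\begin{enumerate}
\item $\cO^E=\bigcup_\alpha\cO^{E_\alpha}$;
\item $c_\alpha|_{\Gamma_\beta}-c_\beta\in E_\beta'$ for $\beta<\alpha$;
\item no $b:\Gamma\to\CC$ satisfies $c_\alpha-b|_{\Gamma_\alpha}\in E_\alpha'$ for all $\alpha$.
\end{enumerate}
Here the dual $E_\alpha'$ is regarded as a space of functions on $\Gamma_\alpha$. Granting this, let $\cS$ be the direct limit of the sheaves $\cO\oplus\cO^{E_\alpha}$ under the maps $(f,e)\mapsto(f+\langle c_\alpha-c_\beta,e\rangle,e)$. It is an extension of $\cO^E$ by $\cO$. A splitting of the stalk at $\zeta$ has the form $e\mapsto(\phi_\alpha e,e)$ on $\cO^{E_\alpha}_\zeta$. By Lemma \ref{plain}, $\phi_\alpha$ is an $E_\alpha'$-valued germ. The functions $c_\alpha-\phi_\alpha(\zeta)$ then extend one another, contrary to (3).

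If $\Gamma=\omega_1$, take $E_\alpha=\ell^2(\alpha)$. As in the standard construction of an Aronszajn tree \cite[Chapter II]{Kun}, there are injections $c_\alpha:\alpha\to\NN$ any two of which differ at only finitely many points of their common domain. Properties (1) and (2) are clear. Any $b$ is bounded on some infinite subset of some $\alpha<\omega_1$, where $c_\alpha$ is unbounded. This gives (3).

If $\Gamma=\NN$, use the continuum hypothesis to list all complex sequences as $b_\alpha$, and all sequences in $[1,\infty)$ tending to infinity as $v_\alpha$, $\alpha<\omega_1$. We construct sequences $u_\alpha$ of the latter kind and put $E_\alpha=u_\alpha^{-1}\ell^2$, so that $E_\alpha'=u_\alpha\ell^2$. At stage $\alpha$ choose $u\geq1$ tending to infinity, with $u=O(v_\alpha)$ and $u=O(u_\beta)$ for each $\beta<\alpha$. Put $u_\alpha=\sqrt u$. This ensures (1): the Taylor coefficients of a germ, after geometric rescaling, tend to $0$ in $\ell^2$, and so are bounded in some $v_\alpha^{-1}\ell^2$.

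Next we find a $c$ with $c-c_\beta\in E_\beta'$ for all $\beta<\alpha$. For $\alpha=0$ take $c=0$. Otherwise let $\beta_0\leq\beta_1\leq\dots$ be cofinal in $\alpha$. Let $t_n$ be a tail of $c_{\beta_{n+1}}-c_{\beta_n}$ that starts beyond $n$ and has norm $\leq2^{-n}$ in $E'_{\beta_0},\dots,E'_{\beta_n}$. Then $c=c_{\beta_0}+\sum t_n$ will do. Pick $c'\in u\ell^2\setminus E_\alpha'$. At least one of $c$ and $c+c'$ is not congruent to $b_\alpha$ modulo $E_\alpha'$. Taking it as $c_\alpha$, we secure (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{whitehead}]
Assume (P), and let $E$ be a K-space. In the notation of Theorem \ref{global}, the restriction $(\ell^p)'\to K'$ is then a surjection of Banach spaces. It remains surjective on germs, and on entire functions, since $H^1$ with values in the kernel vanishes. So $\Ext^1_\cO(\cO^E,\cO)=0$ by Theorem \ref{global}. Similarly $\Ext^1_R(E\{z\},R)=0$, because by Proposition \ref{efface} and Lemma \ref{plain} this group is the cokernel of $(\ell^p)'\{z\}\to K'\{z\}$.

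Conversely, suppose one of the two groups vanishes, and let $0\to\CC\to Z\to E\to0$ be an extension of quasi-Banach spaces. Then $R\to Z\{z\}$ has an $R$-linear left inverse. It is plain, and its value at $0$ is a continuous projection $Z\to\CC$. So $E$ is a K-space. The independence statement follows from Lemma \ref{cohen} and Theorem \ref{negative}.
\end{proof}

Our last application concerns modules that need not be finitely generated or separated. By the Auslander--Buchsbaum formula, a nonzero finite $R$-module has positive depth precisely when it has a free resolution of length $<m$. So the hypothesis below extends the depth condition in \cite[Theorem 1.3]{Mas}.

\begin{corollary}
Assume \textup{(P)}. Let $0\to F^l\{z\}\to\dots\to F^0\{z\}\to M\to0$ be an exact sequence of $R$-modules, where the $F^j$ are Banach spaces and $l<m$. For each separable Banach space $E$ there is a surjection $\ell^p\to E$, with some $p>0$, such that every homomorphism $E\{z\}\to M$ is induced by a plain homomorphism $\ell^p\{z\}\to F^0\{z\}$.
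\end{corollary}
\begin{proof}
For $l=0$ this is Lemma \ref{plain}, so let $l\geq1$. The maps in Proposition \ref{efface} are negligible for every $F$. Suppose $M'$ has a resolution of the given kind of length $j$. By induction on $j$ and the long exact sequence, a composition of $j+1$ of these maps induces zero on $\Ext_R^q(\,\cdot\,,M')$ for $0<q<m-j$. Apply this with $M'=\ker(F^0\{z\}\to M)$, $j=l-1$ and $q=1$. For small $p$ the obstruction to lifting $\ell^p\{z\}\to E\{z\}\to M$ to $F^0\{z\}$ vanishes, and the lift is plain by Lemma \ref{plain}.
\end{proof}

\end{document}
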